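\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,fullpage,booktabs,times}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathop{\mathbf E}}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\val}{\mathsf{val}}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\View}{\mathsf{View}}
\newcommand{\match}{\mathsf{match}}
\newcommand{\spread}{\mathsf{spread}}
\newcommand{\conflict}{\mathsf{conflict}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tag}{tag}

\title{Sensitivity Lower Bounds for Low-Soundness Label Cover\\ via Expander Codes}
\author{Claude}
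\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The sensitivity of an algorithm is the distance by which one input edit can move its output distribution. Fleming, Hopkins, and Yoshida proved that satisfying a $1/g$ fraction of the constraints of satisfiable Label Cover instances requires sensitivity $n^{\Omega(1)}$, for $g$ up to a power of $\log n$ and with degrees and alphabets depending only on $g$. Their proof starts from a PCP-based lower bound and applies low-degree testing, decodable PCPs, and iterated composition. Is this machinery needed?

We give a short proof that uses none of it. The degree and alphabet bounds are the same, and $g$ may be as large as $n^{\Omega(1)}$. We start from an expander code whose graph is defined by affine maps, and lower the soundness in one step by grouping its constraints into affine subspaces of constant dimension. The same recovery lemma, applied to ordinary parallel repetition, strengthens their other Label Cover theorem, which has smaller alphabets. The only external result we use is the existence of expanders of every size.
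\end{abstract}

\section{Introduction}

An algorithm whose output will be reused should not react to a small correction of the input by rewriting much of its answer. \emph{Sensitivity}~\cite{VY} quantifies this requirement. It is the largest earth mover's distance between the output distributions on two inputs that differ by one edit. Lower bounds on sensitivity place no restriction on running time.

Fleming and Yoshida~\cite{FY} followed sensitivity through Dinur's proof of the PCP theorem. They showed that nearly satisfying a satisfiable Label Cover instance requires polynomial sensitivity. Reductions to covering problems need such a bound even when the algorithm satisfies only a small fraction of the constraints. Fleming, Hopkins, and Yoshida~\cite{FHY} supplied this \emph{low-soundness} bound. Starting from~\cite{FY}, they apply the Arora--Sudan low-degree test~\cite{AS}, build a query-oblivious decodable PCP, and iterate Dinur--Harsha composition~\cite{DH}. Each step needs its own stable recovery map.

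A PCP must handle arbitrary constraint systems, whereas a sensitivity lower bound needs just one hard family, which we are free to design. This suggests the following question.
\begin{quote}
\emph{Is there an elementary hard family whose soundness can be lowered in a single step?}
\end{quote}

\subsection{Our Results}

We construct such a family and use it to prove both Label Cover theorems of~\cite{FHY}. As in that paper, left vertices carry unary predicates, and an edit replaces one predicate or one projection.

The first theorem has small alphabets and an exponent that depends on the required value.

\begin{theorem}[Sensitivity lower bound via parallel repetition; informal version of Theorem~\ref{thm:product}]\label{thm:product-informal}
For large $M$ and every sufficiently large $k\le\log M$, attaining expected value $\exp(-Ck)$ on satisfiable instances with $n=M^{\Theta(k)}$ vertices requires sensitivity $n^{\Omega(1/k)}$, where $C>0$ is absolute. This holds on biregular instances with degrees and alphabet sizes $2^{O(k)}$.
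\end{theorem}

The second, which is the main result, has an absolute exponent.

\begin{theorem}[Sensitivity lower bound via affine subspaces; informal version of Theorem~\ref{thm:main}]\label{thm:main-informal}
For absolute constants $\gamma,\delta>0$, all large $n$, and all $1<g\le n^\gamma$, attaining expected value $1/g$ on satisfiable instances requires sensitivity $n^\delta$. This holds with $n$ left vertices, at most $n$ right vertices, degrees and right alphabet size $g^{O(1)}$, and left alphabet size $\exp(g^{O(1)})$.
\end{theorem}

As in~\cite{FHY}, the notation $g^{O(1)}$ allows an absolute constant factor. Table~\ref{tab:compare} compares the statements. The reductions in~\cite[Parts IV and V]{FHY} to Set Cover, Dominating Set, Min-Rep, and directed 3-spanner apply to our instances unchanged, and we do not repeat them. We make no attempt to optimize constants; in particular, $\delta$ is very small.

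\begin{table}[ht]
\centering\small
\caption{Lower bounds for left-predicate Label Cover. Within each pair of rows, the degree and alphabet bounds have the same form.}\label{tab:compare}
\begin{tabular}{@{}llll@{}}
\toprule
Result & Required value & Range & Sensitivity\\
\midrule
\cite[Theorems 1.1 and 6.1]{FHY} & $\exp(-C\sqrt k)$ & $k=o(\log M)$ & $n^{\Omega(1/k)}$\\
Theorem~\ref{thm:product} & $\exp(-Ck)$ & $k\le\log M$ & $n^{\Omega(1/k)}$\\
\addlinespace
\cite[Theorems 1.2 and 11.1]{FHY} & $1/g$ & $g\le\log^B n$ & $n^{\Omega(1)}$\\
Theorem~\ref{thm:main} & $1/g$ & $g\le n^\gamma$ & $n^{\Omega(1)}$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Technical Overview}

\paragraph{The base problem.}
Given a message $b$, the base problem asks for a word of an expander code that carries $b$ in designated positions. Words that pass almost all checks form small, well-separated clusters, and the cluster of a near-solution determines most of $b$. A stable algorithm rarely changes cluster when one bit of $b$ is flipped, so it can rarely succeed. It is irrelevant whether a cluster contains a codeword. For this reason the code need not be locally testable.

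\paragraph{Recovery.}
From a Label Cover labeling we recover a base assignment as follows. Choose a small random set of variables, the \emph{seed}, and read its values, the \emph{tag}, from one label. Then assign each variable $z$ by sampling labels that cover both $z$ and the seed until one shows the same tag. Each value depends on few uniformly distributed labels, so this is stable. It succeeds with noticeable probability if two conditions hold: the probability of a tag hardly depends on $z$, and two labels with the same tag rarely disagree at $z$.

\paragraph{Lowering the soundness.}
The base variables form a vector space $X$ over $\F_q$, and the constraint at $x$ reads the variables $M_1x,\dots,M_dx$, where the $M_j$ are affine and $d$ is an absolute constant. We compare an assignment for a subspace $F$ of constraints with an assignment for a subspace $W$ of variables that meets every $M_jF$ in a line. These $d$ lines form the seed. The first condition above follows from pairwise independence, and the second from the fact that a random line samples a plane well. Both errors are $O(1/q)$ in dimension $2d+1$. Thus we lower the soundness by enlarging the field while the dimension stays fixed, and the exponent does not depend on $g$.

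\subsection{Related Work}

\paragraph{Sensitivity and codes.}
Prescribing the message bits of a code is an idea of Yoshida and Zhang~\cite{YZ}. They obtained linear sensitivity lower bounds for value close to one from locally testable codes of constant rate, distance, and locality. We replace local testability by the clustering of approximate codewords, a property used in work on the NLTS conjecture~\cite{AB,ABN}. The code is that of Tanner~\cite{Tanner} and Sipser and Spielman~\cite{SS}. Its graph is a characteristic-two version of the Margulis expander~\cite{Margulis}, which we analyze by the method of Burger~\cite{Burger} and Shalom~\cite{Shalom}. The second-moment argument in Lemma~\ref{lem:base} resembles proofs that stability implies generalization~\cite{BE}.

\paragraph{Direct products and parallel repetition.}
Decoding a direct product by conditioning on a tag goes back to~\cite{IJKW,IKW}, which also treat subspaces. Its stability, and the repair of labels that violate their predicates, appear in~\cite[Section 7]{FHY}. Our affine construction is closest to the derandomized parallel repetition of Dinur and Meir~\cite{DM}, from which we take the idea of placing the different sides of a constraint in one subspace. They require the edges of the constraint graph to form a linear space, and they point out that a constant gap under this requirement would make composition unnecessary. We instead allow constantly many affine maps, for which a base problem with constant gap is easy to build. Our use of expanders and codes to bound degrees and alphabets is standard~\cite{MR,DH}.

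The proof of Theorem~\ref{thm:product-informal} follows the Dinur--Steurer analysis of expanding games~\cite{DS}. Whether parallel repetition can yield sensitivity lower bounds was asked in~\cite{FY,FHY}. We show that it does for our base problem; we do not prove a general preservation theorem.

\subsection{Organization of the Paper}

Section~\ref{sec:pre} contains definitions and expanders. Section~\ref{sec:base} treats the base problem, and Section~\ref{sec:transfer} treats recovery. Sections~\ref{sec:product} and~\ref{sec:affine} prove the two theorems and are independent of each other.

\section{Preliminaries}\label{sec:pre}

We write $[d]=\{1,\dots,d\}$, and $\dist$ for Hamming distance divided by length. Means, variances, and $L^2$ norms of functions on a finite set refer to the uniform probability measure.

\subsection{Label Cover and Sensitivity}

We use the model of~\cite{FHY}. A \emph{left-predicate Label Cover instance} $I$ has a bipartite multigraph $(U,V,E)$, alphabets $\Sigma_U,\Sigma_V$, predicates $P_u:\Sigma_U\to\{0,1\}$ for $u\in U$, and projections $f_e:\Sigma_U\to\Sigma_V$ for $e\in E$. A labeling $\pi$ satisfies $e=(u,v)$ if $P_u(\pi(u))=1$ and $f_e(\pi(u))=\pi(v)$. The fraction of satisfied edges is $\val_I(\pi)$, and $I$ is \emph{satisfiable} if this fraction can be $1$. We call $\pi$ \emph{valid} for $I$ if every left label passes its predicate.

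A \emph{swap} replaces one predicate or one projection. The \emph{full family} on a given graph and alphabets consists of all instances on them, so it is swap-closed. The \emph{sensitivity} of a randomized algorithm $A$ on a swap-closed family is the least $S$ such that, whenever $I,I'$ differ by one swap, $A(I)$ and $A(I')$ can be coupled to differ in at most $S$ labels in expectation. By the triangle inequality for earth mover's distance, instances that are $t$ swaps apart admit a coupling of cost at most $tS$.

\subsection{Expanders}

The following is the mixing inequality for bipartite Ramanujan multigraphs. Any bound $D^{-\Omega(1)}$ in place of $2/\sqrt D$ would serve equally well.

\begin{proposition}[Expanders of every size~\cite{MSS}]\label{prop:mixing}
For all integers $m\ge1$ and $D\ge3$, there is a $D$-regular bipartite multigraph with $m$ vertices on each side such that, for all real functions $f$ on the left side and $f'$ on the right side,
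\[
 \E_{\text{edge }(u,v)}f(u)f'(v)\le \E f\cdot\E f'+\frac{2}{\sqrt D}\,\|f\|\,\|f'\|.
\]
\end{proposition}

We also need an expander given by affine maps.

\begin{lemma}[Affine expanders]\label{lem:margulis}
There is an absolute constant $d\ge4$, a power of two, with the following property. For every finite field $\K$ of characteristic two, there are $\K$-affine bijections $M_1,\dots,M_d$ of $\K^2$ such that the operator $Tf=\frac1d\sum_jf\circ M_j$ is self-adjoint and $\|Tf\|\le\|f\|/200$ whenever $\E f=0$.
\end{lemma}

\begin{proof}
Write $\K=\F_2[\theta]$. Consider eight involutions of $\K^2$: the translations by $(1,0)$, $(\theta,0)$, $(0,1)$, $(0,\theta)$, and the shears $(x,y)\mapsto(x+\theta^sy,y)$ and $(x,y)\mapsto(x,y+\theta^sx)$ for $s=1,2$. Let $f$ have mean zero and norm one, and let $\varepsilon$ be the maximum of $\|f\circ\sigma-f\|$ over these maps $\sigma$. We show that $\varepsilon>1/9$.

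The characters of $\K^2$ are $(-1)^{\xi(x)+\zeta(y)}$ for $\F_2$-linear $\xi,\zeta:\K\to\F_2$. Let $\ord\xi$ be the least $i\ge0$ with $\xi(\theta^i)=1$; it is infinite only for $\xi=0$. Partition the nontrivial characters into
\[
 Y_0:\ \min(\ord\xi,\ord\zeta)\le1,\qquad
 Y_1:\ 2\le\ord\xi\le\ord\zeta,\qquad
 Y_2:\ 2\le\ord\zeta<\ord\xi,
\]
and put $w(Y)=\sum_{\chi\in Y}\widehat f(\chi)^2$. The characters negated by any one of the four translations have weight at most $\varepsilon^2/4$. Every character in $Y_0$ is negated by one of them, so $w(Y_0)\le\varepsilon^2$.

Composition with the shear $(x+\theta^sy,y)$ replaces $\zeta$ by $\zeta+\xi(\theta^s\,\cdot)$. It therefore sends $Y_1$ to characters with $\ord\xi-\ord\zeta=s$. Likewise, $(x,y+\theta^sx)$ sends $Y_2$ to characters with $\ord\xi-\ord\zeta=-s$. These four images are disjoint. For a shear $\sigma$, the triangle inequality gives $|\sqrt{w(Y\circ\sigma)}-\sqrt{w(Y)}|\le\varepsilon$, and hence $w(Y\circ\sigma)\ge w(Y)-2\varepsilon$. Thus
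\[
 1\ge2w(Y_1)+2w(Y_2)-8\varepsilon\ge2-2\varepsilon^2-8\varepsilon,
\]
which forces $\varepsilon>1/9$.

Let $T_0$ average over the eight involutions and eight copies of the identity. It is self-adjoint and positive semidefinite, and $\langle f,T_0f\rangle\le1-\varepsilon^2/32\le1-1/2592$. Take $T=T_0^t$ and $d=16^t$ for a sufficiently large absolute constant $t$.
\end{proof}

\section{The Base CSP}\label{sec:base}

Fix $\K$ and $M_1,\dots,M_d$ as in Lemma~\ref{lem:margulis}, and put
\[
 X=\K^2,\qquad N=|X|,\qquad \rho=1/40000,\qquad \eta=\rho/320.
\]
Let $\Sigma\subseteq\F_2^d$ be a maximal subspace whose nonzero words all have weight at least $d/20$. By maximality, the balls of radius $d/20$ around $\Sigma$ cover $\F_2^d$. The binary entropy of $1/20$ is below $1/3$, so $\dim\Sigma\ge2d/3$.

An \emph{assignment} is a map $h:X\to\Sigma$. A \emph{view} is a tuple $y\in\Sigma^d$, and $\diag y\in\F_2^d$ is the word whose $j$th bit is the $j$th bit of $y_j$. The view of $h$ at $x\in X$ is
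\[
 h[x]=(h(M_1x),\dots,h(M_dx)).
\]
We say that $h$ \emph{passes check $x$} if $\diag h[x]\in\Sigma$. For $i=(x,j)\in X\times[d]$, write $h_i=(\diag h[x])_j$. Since the $M_j$ are bijections, this lists each of the $dN$ bits of $h$ exactly once.

Each check imposes at most $d/3$ linear equations, so the assignments passing all checks form a space of dimension at least $dN/3$. Fix a set $J\subseteq X\times[d]$ of at least $dN/3$ positions on which these assignments realize every pattern. For $b\in\F_2^J$, the CSP $\Phi_b$ has one constraint $h[x]\in R_x^b$ for each $x\in X$, where
\[
 R_x^b=\{y\in\Sigma^d:\ \diag y\in\Sigma,\text{ and }(\diag y)_j=b_{(x,j)}\text{ whenever }(x,j)\in J\}.
\]
Every $\Phi_b$ is satisfiable, and flipping one bit of $b$ changes one constraint. We call $h$ \emph{good for $b$} if it violates at most an $\eta$ fraction of the constraints of $\Phi_b$.

\begin{lemma}[Clustering]\label{lem:cluster}
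If $h$ and $h'$ each fail at most an $\eta$ fraction of the checks and $\dist(h,h')<\rho$, then $\dist(h,h')\le\rho/4$.
\end{lemma}

\begin{proof}
Let $Z\subseteq X$ be the support of $u=h+h'$, and let $s<\rho$ be its density. Let $w(x)$ be the fraction of nonzero bits in $\diag u[x]$. Each $z\in Z$ contributes at least $d/20$ nonzero bits to $u$, so $\Pr[w>0]\ge\E w\ge s/20$. On the other hand $w\le T1_Z$ pointwise, so Lemma~\ref{lem:margulis} gives
\[
 \Pr[w\ge1/20]\le400\|T1_Z\|^2\le400(s^2+s/40000)\le s/50.
\]
Thus $0<w(x)<1/20$ for at least an $s/40$ fraction of all $x$. At such an $x$ the assignment $u$ fails the check, and by linearity so does $h$ or $h'$. Hence $s\le80\eta=\rho/4$.
\end{proof}

The next lemma is meaningful even for small success probabilities. This will spare us from amplifying the success of recovery.

\begin{lemma}[Stable assignments are rarely good]\label{lem:base}
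For each $b\in\F_2^J$, let $\bm h^b$ be a random assignment. Suppose that, whenever $b,b'$ differ in one bit, there is a coupling with $\E\dist(\bm h^b,\bm h^{b'})\le\Delta$. Then, for uniform $b$,
\[
 \Pr[\bm h^b\text{ is good for }b]\le\frac{16}{\rho}\Bigl(\Delta+\frac1N\Bigr).
\]
\end{lemma}

\begin{proof}
Among the assignments failing at most an $\eta$ fraction of the checks, choose a maximal set $\mathcal C$ with pairwise distances at least $\rho$. For $c\in\mathcal C$ and $i,i'\in J$, define
\[
 w_c(h)=\max\Bigl\{0,\,1-\frac2\rho\dist(h,c)\Bigr\},\qquad
 \varphi_{i,i'}(h)=\sum_{c\in\mathcal C}w_c(h)(-1)^{c_i+c_{i'}}.
\]
For each $h$, at most one $w_c(h)$ is nonzero. Therefore $|\varphi_{i,i'}|\le1$, and $\varphi_{i,i'}$ is $(4/\rho)$-Lipschitz with respect to $\dist$. For independent uniform $i,i'\in J$, consider
\[
 \Psi(b,h)=\E_{i,i'}(-1)^{b_i+b_{i'}}\varphi_{i,i'}(h)
 =\sum_{c\in\mathcal C}w_c(h)\Bigl(\E_i(-1)^{b_i+c_i}\Bigr)^2\ge0.
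\]

Suppose $h$ is good for $b$. By maximality and Lemma~\ref{lem:cluster}, some $c\in\mathcal C$ has $\dist(h,c)\le\rho/4$, so $w_c(h)\ge1/2$. This $c$ differs from $b$ in at most $(\eta+\rho/4)dN\le|J|/4$ positions of $J$. Hence $\Psi(b,h)\ge1/8$.

For $i\ne i'$, pair each $b$ with the message obtained by flipping bit $i$. The sign $(-1)^{b_i+b_{i'}}$ changes, while $\E\varphi_{i,i'}(\bm h^b)$ changes by at most $4\Delta/\rho$. The case $i=i'$ has probability $1/|J|\le1/N$. Therefore $\E\Psi(b,\bm h^b)\le2\Delta/\rho+1/N$, and Markov's inequality completes the proof.
\end{proof}

\section{Sensitivity Transfer through Recovery}\label{sec:transfer}

For $\kappa\ge1$, a \emph{$\kappa$-encoding} is a collection $(I_b)_{b\in\F_2^J}$ of satisfiable Label Cover instances with no isolated vertices and with the same graph, alphabets, and projections, such that flipping one bit of $b$ changes at most $\kappa|U|/N$ predicates. We access labelings through the following interface.

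\begin{definition}[Reading scheme]
A \emph{reading scheme} consists of a random \emph{seed} $\omega$, a finite set of \emph{tags}, and two randomized procedures with access to a labeling $\pi$. None of these depends on $b$.
\begin{enumerate}
\item For $z\in X$, the procedure $\Sym(\omega,z)$ picks a left vertex without looking at $\pi$, reads only its label, and returns a tag and a symbol in $\Sigma$. For a random seed and an independent uniform $z$, the vertex is uniform in $U$.
\item For $x\in X$, the procedure $\View(\omega,x)$ returns a tag and a view. If $\pi$ is valid for $I_b$, the view lies in $R_x^b$.
\end{enumerate}
\end{definition}

Fix $\pi$. For a seed $\omega$ and a tag $a$, both suppressed in the notation, put
\[
 p(x)=\Pr[\View(\omega,x)\text{ has tag }a],\qquad
 r(z)=\Pr[\Sym(\omega,z)\text{ has tag }a],
\]
and let $\bar p,\bar r$ be the means of these functions on $X$. Summing over the tags with $\bar p\bar r>0$, define
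\[
 \match(\pi)=\E_\omega\sum_a\bar p\bar r,\qquad
 \spread(\pi)=\E_\omega\sum_a\Bigl(\frac{\bar r}{\bar p}\Var p+\frac{\bar p}{\bar r}\Var r\Bigr).
\]
Finally, draw $\omega$ and independent uniform $x\in X$ and $j\in[d]$. Make independent calls $(a,y)=\View(\omega,x)$ and $(a',\sigma)=\Sym(\omega,M_jx)$, and define
\[
 \conflict(\pi)=\Pr[a=a'\text{ and }y_j\ne\sigma].
\]

\paragraph{The recovery map.}
For an integer $L\ge1$, the random assignment $h=\mathcal R_L(\pi)$ is produced as follows.
\begin{enumerate}
\item Draw $\omega$ and a uniform $z_0\in X$. Let $a$ be the tag returned by $\Sym(\omega,z_0)$.
\item For each $z\in X$, call $\Sym(\omega,z)$ independently $L$ times. Let $h(z)$ be the symbol from the first call with tag $a$, or $0$ if there is no such call.
\end{enumerate}
From now on, $K=4d/\eta$. This is an absolute constant.

\begin{lemma}[Value of the recovered assignment]\label{lem:recovery}
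If $\pi$ is valid for $I_b$, then
\[
 \Pr[\mathcal R_L(\pi)\text{ is good for }b]\ge\match(\pi)-K\Bigl(\spread(\pi)+\conflict(\pi)+\frac1L\Bigr).
\]
\end{lemma}

\begin{proof}
Condition on an outcome $(\omega,a)$ of Step~1 with $\bar p\bar r>0$. Let $\nu$ be the expected fraction of the constraints of $\Phi_b$ that $h$ violates. Call $x$ \emph{typical} if $p(x)\ge\bar p/2$ and $r(M_jx)\ge\bar r/2$ for all $j$. By Chebyshev's inequality, the fraction of atypical $x$ is at most
\[
 4\Var p/\bar p^2+4d\Var r/\bar r^2.
\]

Let $\chi(x,j)$ be the probability that independent calls $\View(\omega,x)$ and $\Sym(\omega,M_jx)$ both have tag $a$ and return $y,\sigma$ with $y_j\ne\sigma$. For typical $x$, draw $y$ from $\View(\omega,x)$ conditioned on tag $a$, independently of $h$. Since $y\in R_x^b$, the constraint at $x$ can fail only if $h(M_jx)\ne y_j$ for some $j$. Given that one of its $L$ calls has tag $a$, the value $h(M_jx)$ is distributed as the symbol of $\Sym(\omega,M_jx)$ conditioned on tag $a$. Hence
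\[
 \Pr[h(M_jx)\ne y_j]\le\Bigl(1-\frac{\bar r}2\Bigr)^L+\frac{\chi(x,j)}{p(x)\,r(M_jx)}
 \le\frac2{L\bar r}+\frac{4\chi(x,j)}{\bar p\bar r}.
\]
Sum over $j$, average over $x$, and multiply by $\bar p\bar r$ to obtain
\[
 \bar p\bar r\,\nu\le4d\Bigl(\frac{\bar r}{\bar p}\Var p+\frac{\bar p}{\bar r}\Var r+\E_{x,j}\chi(x,j)+\frac{\bar p}L\Bigr).
\]
Given $\omega$, Step~1 selects $a$ with probability $\bar r\ge\bar p\bar r$. By Markov's inequality, $h$ is therefore good with probability at least $\E_\omega\sum_a\bar p\bar r\,(1-\nu/\eta)$. Substituting the last bound and using $\sum_a\bar p\le1$ proves the lemma.
\end{proof}

\begin{theorem}[Sensitivity transfer]\label{thm:transfer}
Let $(I_b)$ be a $\kappa$-encoding. Suppose that an algorithm $A$ has sensitivity $S$ on the full family containing it, and expected value at least $\varepsilon$ on every $I_b$. Then there is a random pair $(b,\bm\pi)$, with $\bm\pi$ valid for $I_b$, such that $\E[\val_{I_b}(\bm\pi)^2]\ge\varepsilon^2$ and, for every reading scheme and every integer $L\ge1$,
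\begin{equation}\label{eq:transfer}
 \E\match(\bm\pi)\le K\Bigl(\E\spread(\bm\pi)+\E\conflict(\bm\pi)+\frac1L+\frac{L\kappa(S+1)}N\Bigr).
\end{equation}
\end{theorem}

\begin{proof}
Obtain $\bm\pi^b$ from $A(I_b)$ by replacing each left label that violates its predicate with the first label, in a fixed order, that passes it. Such a label exists because $I_b$ is satisfiable, and the replacement cannot lower the value. Let $b$ be uniform and $\bm\pi=\bm\pi^b$. The bound on the squared value is Jensen's inequality.

Let $b,b'$ differ in one bit. The outputs $A(I_b)$ and $A(I_{b'})$ can be coupled to differ in at most $S\kappa|U|/N$ labels in expectation. The replacement creates new differences only where the predicates differ. So $\bm\pi^b$ and $\bm\pi^{b'}$ differ on an expected fraction at most $\kappa(S+1)/N$ of $U$.

Run $\mathcal R_L$ on both labelings with the same randomness. For uniform $z$, the recovered value at $z$ depends on the labels of $L+1$ vertices, each uniform in $U$. Thus Lemma~\ref{lem:base} applies to $\bm h^b=\mathcal R_L(\bm\pi^b)$ with $\Delta=(L+1)\kappa(S+1)/N$. It bounds the probability of a good assignment by $(48/\rho)L\kappa(S+1)/N$. Since $48/\rho\le K$, comparison with Lemma~\ref{lem:recovery} gives~\eqref{eq:transfer}.
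\end{proof}

\section{The Parallel-Repetition Construction}\label{sec:product}

\begin{theorem}[Formal version of Theorem~\ref{thm:product-informal}]\label{thm:product}
There are absolute constants $C,k_0>0$ such that, for all sufficiently large $M$ and all integers $k_0\le k\le\log M$, there is a swap-closed family of left-predicate Label Cover instances with the following properties. Its members share a biregular graph on $n$ vertices, where $M^{k/2}\le n\le M^{2k}$, and have degrees and alphabet sizes $2^{O(k)}$. Any algorithm on the family with expected value at least $e^{-Ck}$ on all satisfiable members has sensitivity at least $n^{1/(4k)}$.
\end{theorem}

\subsection{The Instances and Their Reading Schemes}

Let $N$ be the largest power of four not exceeding $M$, and take the base CSP with $|X|=N$. The instance $I_b$ has $U=V=X^k$, so $n=2N^k$. A left label at $(x_1,\dots,x_k)$ is a tuple of views $(y^1,\dots,y^k)$, and the predicate requires $y^s\in R_{x_s}^b$ for all $s$. For each $(j_1,\dots,j_k)\in[d]^k$, there is an edge to the right vertex $(M_{j_s}x_s)_{s\le k}$ with projection $(y^s_{j_s})_{s\le k}\in\Sigma^k$.

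The graph is $d^k$-regular. If $h$ satisfies $\Phi_b$, then the labels $(h[x_s])_s$ on the left and $(h(z_s))_s$ on the right satisfy $I_b$. A given constraint occurs in at most a $k/N$ fraction of the tuples. Hence $(I_b)$ is a $k$-encoding.

For each $i\in[k]$, we define a reading scheme whose seed is a uniform tuple
\[
 \omega=(z_1,\dots,z_{i-1},x_{i+1},\dots,x_k)\in X^{k-1}.
\]
The procedure $\View(\omega,x)$ picks uniform $j_1,\dots,j_{i-1}$, sets $x_s=M_{j_s}^{-1}z_s$ for $s<i$ and $x_i=x$, and reads the label $(y^1,\dots,y^k)$ at $(x_1,\dots,x_k)$. It returns the tag $(y^s_{j_s})_{s<i}$ and the view $y^i$. The procedure $\Sym(\omega,z)$ picks a uniform $j$, calls $\View(\omega,M_j^{-1}z)$, and returns its tag and the symbol $y^i_j$. Both requirements of a reading scheme hold by construction.

Fix a labeling $\pi$. Let $v_i$ be the probability, over $\omega$ and uniform $z$, that two independent calls to $\Sym(\omega,z)$ in scheme $i$ return the same tag and the same symbol. Put $v_0=1$.

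\begin{lemma}[One coordinate]\label{lem:hybrid}
We have $\val_{I_b}(\pi)^2\le v_k$. Moreover, in scheme $i$,
\[
 \match\ge v_{i-1}-2(v_{i-1}-v_i),\qquad \spread+\conflict\le3(v_{i-1}-v_i).
\]
\end{lemma}

\begin{proof}
The number $v_k$ is the probability that two independent edges at a uniform right vertex project their left labels to the same right label. The first claim follows by Cauchy--Schwarz.

In scheme $i$ we have $r=T^*p=Tp$, so $\bar r=\bar p$ and $\Var r\le\frac12\Var p$. Put $V_p=\E_\omega\sum_a\Var p$ and $V_r=\E_\omega\sum_a\Var r$, so that $\spread=V_p+V_r$.

The tag of $\View$ in scheme $i$ is the entire output of $\Sym$ in scheme $i-1$, and it is empty for $i=1$. Hence
\[
 v_{i-1}=\E_\omega\sum_a\|p\|^2=\match+V_p.
\]
In the experiment defining $\conflict$, the point $z=M_jx$ is uniform and independent of $j$. So $(a,y_j)$ is distributed as a second independent call to $\Sym(\omega,z)$, and
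\[
 v_i+\conflict=\E_\omega\sum_a\|r\|^2=\match+V_r.
\]
Subtracting gives $v_{i-1}-v_i\ge\conflict+V_p/2$. Since $\spread\le3V_p/2$, both inequalities follow.
\end{proof}

\subsection{Proof of the Label Cover Consequence}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Use the full family containing $(I_b)$. Put $C=1/(16K)$, $\varepsilon=e^{-Ck}$, and $L=\lceil3K/\varepsilon^2\rceil$. Given an algorithm with the stated value guarantee and sensitivity $S$, let $\bar v_i$ be the expectation of $v_i$ for the random labeling in Theorem~\ref{thm:transfer}. By~\eqref{eq:transfer} and Lemma~\ref{lem:hybrid},
\[
 \bar v_{i-1}\le4K(\bar v_{i-1}-\bar v_i)+\mu,
 \qquad\text{where}\quad\mu=\frac KL+\frac{KLk(S+1)}N.
\]
Equivalently, $\bar v_i-\mu\le(1-\frac1{4K})(\bar v_{i-1}-\mu)$. Therefore
\[
 \varepsilon^2\le\bar v_k\le e^{-k/(4K)}+\mu=\varepsilon^4+\mu.
\]
Choose $k_0$ so that $\varepsilon^2\le1/3$. Then $KLk(S+1)/N\ge\varepsilon^2/3$, and so $S+1=\Omega(\varepsilon^4M/k)$. For $k\le\log M$ we have $\varepsilon^4\ge M^{-1/4}$. Thus $S\ge M^{1/2}\ge n^{1/(4k)}$ for large $M$.
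\end{proof}

\section{The Affine Construction}\label{sec:affine}

\begin{theorem}[Formal version of Theorem~\ref{thm:main-informal}]\label{thm:main}
There are absolute constants $\gamma,\delta>0$ and $n_{\min}$ such that, for all integers $n\ge n_{\min}$ and all real $1<g\le n^\gamma$, there is a swap-closed family of left-predicate Label Cover instances with the following properties. Its members share a graph with $|U|=n$ and $|V|\le n$ that is biregular apart from isolated left vertices. The degrees and $|\Sigma_V|$ are $g^{O(1)}$, and $|\Sigma_U|\le\exp(g^{O(1)})$. Any algorithm on the family with expected value at least $1/g$ on all satisfiable members has sensitivity at least $n^\delta$.
\end{theorem}

\subsection{The Instances}

Let $q\ge2$ be a power of two and $\F=\F_q$. Take the base CSP over an extension $\K$ of $\F$, so that $X$ is an $\F$-vector space and the $M_j$ are $\F$-affine. In this section, \emph{affine} means $\F$-affine, and $\langle\cdot\rangle$ denotes affine span. Put $c=2d+1$.

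A \emph{chart} is an affine map $F:\F^c\to X$, not necessarily injective. There are $N^{c+1}$ charts, and we repeatedly use the following fact:
\begin{equation}\label{eq:indep}
 \text{a uniform chart takes independent uniform values at affinely independent points.}
\end{equation}
A \emph{frame} is a tuple $\ell=(\ell_1,\dots,\ell_d)$ of affine maps $\F\to\F^c$ whose $2d$ points $\ell_j(0),\ell_j(1)$ are affinely independent. Thus $\langle\ell\rangle$ has codimension two in $\F^c$. A \emph{seed} is a tuple $\omega=(\omega_1,\dots,\omega_d)$ of affine maps $\F\to X$. Each seed determines two sets of chart--frame pairs:
\[
 \mathcal F_\omega=\{(F,\ell):M_jF\ell_j=\omega_j\text{ for all }j\},\qquad
 \mathcal W_\omega=\{(W,\ell'):W\ell'_j=\omega_j\text{ for all }j\}.
\]
By~\eqref{eq:indep}, the sets $\mathcal F_\omega$ partition all chart--frame pairs into parts of equal size, and so do the sets $\mathcal W_\omega$.

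For each $\omega$, join $\mathcal F_\omega$ to $\mathcal W_\omega$ by the $q^2$-regular expander of Proposition~\ref{prop:mixing}. We call an expander edge between $(F,\ell)$ and $(W,\ell')$ a \emph{link from $F$ to $W$ with frames $\ell,\ell'$}. Every chart has exactly $D$ outgoing and $D$ incoming links, where $D$ is $q^2$ times the number of frames. In particular, $D\le q^{2dc+2}$.

For tables $\alpha:\F^c\to\Sigma^d$ and $\beta:\F^c\to\Sigma$, define tags in $\Sigma^{[d]\times\F}$ by
\[
 \Tag(\alpha,\ell)=\bigl(\alpha(\ell_j(\tau))_j\bigr)_{j,\tau},\qquad
 \Tag(\beta,\ell')=\bigl(\beta(\ell'_j(\tau))\bigr)_{j,\tau}.
\]
Let $Q=dq^{c+1}$, a power of two. Let $C_\beta$ be the univariate polynomial over $\F_Q$ whose coefficients are the $dq^c$ bits of $\beta$. The polynomials of two distinct tables agree on at most a $1/q$ fraction of $\F_Q$.

We define $I_b$ as follows.
\begin{enumerate}
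\item The left vertices are the charts. A label at $F$ consists of a table $\alpha_F:\F^c\to\Sigma^d$ and one table $\beta_e:\F^c\to\Sigma$ for each of the $D$ links $e$ leaving $F$, listed in a fixed order.
\item The predicate at $F$ requires $\alpha_F(t)\in R^b_{F(t)}$ for all $t\in\F^c$. It also requires $\Tag(\alpha_F,\ell)=\Tag(\beta_e,\ell')$ for every link $e$ leaving $F$, where $\ell,\ell'$ are the frames of $e$.
\item The right vertices are the pairs $(W,s)$ of a chart and an element $s\in\F_Q$, with labels in $\F_Q$. For each link $e$ from $F$ to $W$ and each $s$, there is an edge from $F$ to $(W,s)$ with projection $C_{\beta_e}(s)$.
\end{enumerate}
The left degree is $DQ$, the right degree is $D$, and
\begin{equation}\label{eq:size}
 |U|=N^{c+1},\qquad |V|=QN^{c+1},\qquad |\Sigma_V|=Q,\qquad |\Sigma_U|=|\Sigma|^{(d+D)q^c}.
\end{equation}

Suppose $h$ satisfies $\Phi_b$. Set $\alpha_F(t)=h[F(t)]$, set $\beta_e=h\circ W$ for every link $e$ into $W$, and label $(W,s)$ by $C_{h\circ W}(s)$. On a link with seed $\omega$, both tags equal $(h(\omega_j(\tau)))_{j,\tau}$, so this labeling satisfies $I_b$. Changing the constraint at $x$ affects only the charts whose image contains $x$, and these form at most a $q^c/N$ fraction of $U$. Hence $(I_b)$ is a $q^c$-encoding.

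\subsection{The Reading Scheme}

The seed is uniform, and the two procedures are as follows.
\begin{itemize}
\item $\View(\omega,x)$ picks a uniform triple $(F,\ell,t)$ with $(F,\ell)\in\mathcal F_\omega$, $t\notin\langle\ell\rangle$, and $F(t)=x$. It returns $\Tag(\alpha_F,\ell)$ and $\alpha_F(t)$.
\item $\Sym(\omega,z)$ picks a uniform triple $(W,\ell',t')$ with $(W,\ell')\in\mathcal W_\omega$, $t'\notin\langle\ell'\rangle$, and $W(t')=z$. It then picks $e$ uniformly among all $D$ links into $W$, whatever their frames, and reads $\beta_e$ from the label at the start of $e$. It returns $\Tag(\beta_e,\ell')$ and $\beta_e(t')$.
\end{itemize}
By~\eqref{eq:indep}, the number of available triples in each procedure is the same for all of its inputs. So if the argument $x$ or $z$ is uniform, then the chart--frame pair is uniform in $\mathcal F_\omega$ or $\mathcal W_\omega$, and the point is uniform outside the span of the frame. If $\omega$ is uniform too, then $\Sym$ picks a uniform link and reads a uniform left vertex. A valid label has $\alpha_F(t)\in R_{F(t)}^b$, so this is a reading scheme.

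\begin{lemma}[Guarantees of the scheme]\label{lem:affine}
If $\pi$ is valid for $I_b$, then
\[
 \match(\pi)\ge\val_{I_b}(\pi)^2-\frac3q,\qquad \spread(\pi)\le\frac2q,\qquad \conflict(\pi)\le\frac2q.
\]
\end{lemma}

\begin{proof}
For a tag $a$, let $f_a(F,\ell)$ indicate that $\Tag(\alpha_F,\ell)=a$. Let $f'_a(W,\ell')$ be the fraction of links $e$ into $W$ with $\Tag(\beta_e,\ell')=a$. The means of these functions on $\mathcal F_\omega$ and $\mathcal W_\omega$ are $\bar p$ and $\bar r$. They take values in $[0,1]$, so on these sets $\|f_a\|^2\le\bar p$ and $\|f'_a\|^2\le\bar r$.

\paragraph{Match.}
Choose a uniform right vertex $(W,s)$ and two independent uniform links $e,e'$ into $W$. By Cauchy--Schwarz,
\[
 \val_{I_b}(\pi)^2\le\Pr[C_{\beta_e}(s)=C_{\beta_{e'}}(s)]\le\Pr[\beta_e=\beta_{e'}]+\frac1q.
\]
Let $e$ start at $F$ and have frames $\ell,\ell'$. If $\beta_e=\beta_{e'}$, the predicate at $F$ gives $\Tag(\alpha_F,\ell)=\Tag(\beta_{e'},\ell')$. The link $e$ is a uniform edge in the expander of a uniform seed. Proposition~\ref{prop:mixing} therefore gives
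\[
 \Pr[\beta_e=\beta_{e'}]\le\E_e\sum_af_a(F,\ell)f'_a(W,\ell')
 \le\E_\omega\sum_a\Bigl(\bar p\bar r+\frac2q\sqrt{\bar p\bar r}\Bigr)\le\match+\frac2q.
\]

\paragraph{Spread.}
Fix $\omega$ and $a$, and put $u=p-\bar p$. Choose a uniform $(F,\ell)\in\mathcal F_\omega$ and independent uniform points $t_1,t_2\notin\langle\ell\rangle$. Since $\langle\ell\rangle$ has codimension two,
\[
 \Pr[t_2\in\langle\ell,t_1\rangle]=\frac{q-1}{q^2-1}<\frac1q.
\]
Condition on $\ell,t_1,t_2$. By~\eqref{eq:indep}, each of $F(t_1),F(t_2)$ is uniform in $X$, and they are independent unless $t_2\in\langle\ell,t_1\rangle$. As $u$ has mean zero, it follows that $\E[u(F(t_1))u(F(t_2))]\le\|u\|^2/q$. By Cauchy--Schwarz,
\[
 \|u\|^2=\E_x[p(x)u(x)]=\E_{F,\ell}\Bigl[f_a(F,\ell)\E_{t_1}u(F(t_1))\Bigr]\le\sqrt{\bar p}\cdot\frac{\|u\|}{\sqrt q}.
\]
Thus $\Var p\le\bar p/q$. The same argument with $\mathcal W_\omega$ and $f'_a$ gives $\Var r\le\bar r/q$. Hence $\spread\le\E_\omega\sum_a(\bar r+\bar p)/q\le2/q$.

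\paragraph{Conflict.}
Fix $j$ in the experiment defining $\conflict$. The two calls produce a tuple $(F,\ell,t,W,\ell',t',e)$. Record $(\ell_j,t)$ as the affine map $\phi:\F^2\to\F^c$ with $\phi(\tau,0)=\ell_j(\tau)$ and $\phi(0,1)=t$. Record $(\ell'_j,t')$ as $\phi'$ in the same way. Because the number of available triples does not depend on the inputs, the tuple is uniform subject to the following conditions:
\begin{enumerate}
\item $M_jF\phi=W\phi'$, and $M_iF\ell_i=W\ell'_i$ for all $i\ne j$;
\item the images of $\phi$ and of the $\ell_i$ with $i\ne j$ together span an affine space of dimension $2d$, and likewise for $\phi'$ and the $\ell'_i$;
\item $e$ is a link into $W$.
\end{enumerate}
These conditions are preserved when $(\phi,\phi')$ is replaced by $(\phi\psi,\phi'\psi)$ for an affine bijection $\psi$ of $\F^2$. We may therefore make this replacement with an independent uniform $\psi$ without changing the distribution.

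Fix everything except $\psi$, and let
\[
 Z=\{v\in\F^2:\alpha_F(\phi(v))_j\ne\beta_e(\phi'(v))\},\qquad \zeta=|Z|/q^2.
\]
Equality of the two tags implies that the line $\{\psi(\tau,0):\tau\in\F\}$ avoids $Z$. A conflict also requires $\psi(0,1)\in Z$, so we may assume $\zeta>0$. Any two of the points $\psi(\tau,0)$ form a uniform pair of distinct points. The number of them in $Z$ thus has mean $q\zeta$ and variance at most $q\zeta$. By Chebyshev's inequality, the line avoids $Z$ with probability at most $1/(q\zeta)$. Given the line, $\psi(0,1)$ is uniform among the $q^2-q\ge q^2/2$ other points, so it lies in $Z$ with probability at most $2\zeta$. The product of these bounds is $2/q$.
\end{proof}

\subsection{Proof of the Label Cover Consequence}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set
\[
 \delta=\frac1{2(c+1)},\qquad \gamma=\frac\delta{4(c+5)},
\]
and let $q$ be the least power of two with $q\ge16Kg^2$. For $g\le n^\gamma$, we have $q^{c+5}=O(n^{\delta/2})$. Let $N$ be the largest power of $q^2$ with $QN^{c+1}\le n$. Since $Q=dq^{c+1}$,
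\[
 N\ge(n/d)^{2\delta}/q^3,
\]
which exceeds $1$ for large $n$. Build $(I_b)$ over the field $\K$ of order $\sqrt N$. By~\eqref{eq:size}, both sides have at most $n$ vertices. The degree and alphabet bounds hold because $q=O(g^2)$ and $c,d$ are absolute constants. Add isolated left vertices until $|U|=n$, and take the full family on the resulting graph.

Consider an algorithm on this family with the stated value guarantee and sensitivity $S$. Giving the added vertices trivial predicates and discarding their labels yields an algorithm for the unpadded full family. It has the same value guarantee and sensitivity at most $S$. Apply Theorem~\ref{thm:transfer} with $\kappa=q^c$ and $L=q$. Together with Lemma~\ref{lem:affine}, this gives
\[
 \frac{16K}q\le\frac1{g^2}\le\frac3q+K\Bigl(\frac5q+\frac{q^{c+1}(S+1)}N\Bigr).
\]
Consequently
\[
 S+1\ge\frac N{q^{c+2}}\ge\frac{(n/d)^{2\delta}}{q^{c+5}}=\Omega(n^{3\delta/2}).
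\]
The implied constant is absolute, so $S\ge n^\delta$ for all $n$ above an absolute threshold.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AB} A.~Anshu and N.~P. Breuckmann. A construction of combinatorial NLTS. arXiv:2206.02741, 2022.

\bibitem{ABN} A.~Anshu, N.~P. Breuckmann, and C.~Nirkhe. NLTS Hamiltonians from good quantum codes. In \emph{STOC}, 2023. arXiv:2206.13228.

\bibitem{AS} S.~Arora and M.~Sudan. Improved low-degree testing and its applications. \emph{Combinatorica}, 23, 2003.

\bibitem{BE} O.~Bousquet and A.~Elisseeff. Stability and generalization. \emph{J. Mach. Learn. Res.}, 2, 2002.

\bibitem{Burger} M.~Burger. Kazhdan constants for $\mathrm{SL}(3,\mathbb Z)$. \emph{J. Reine Angew. Math.}, 413, 1991.

\bibitem{DH} I.~Dinur and P.~Harsha. Composition of low-error 2-query PCPs using decodable PCPs. \emph{SIAM J. Comput.}, 42, 2013.

\bibitem{DM} I.~Dinur and O.~Meir. Derandomized parallel repetition via structured PCPs. \emph{Comput. Complexity}, 20, 2011. arXiv:1002.1606.

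\bibitem{DS} I.~Dinur and D.~Steurer. Analytical approach to parallel repetition. In \emph{STOC}, 2014. arXiv:1305.1979.

\bibitem{FHY} N.~Fleming, M.~Hopkins, and Y.~Yoshida. Sensitivity and locality lower bounds via low-soundness Label Cover. arXiv:2604.02582, 2026.

\bibitem{FY} N.~Fleming and Y.~Yoshida. Sensitivity lower bounds for approximation algorithms. In \emph{SODA}, 2026. arXiv:2411.02744.

\bibitem{IJKW} R.~Impagliazzo, R.~Jaiswal, V.~Kabanets, and A.~Wigderson. Uniform direct product theorems: simplified, optimized, and derandomized. \emph{SIAM J. Comput.}, 39, 2010.

\bibitem{IKW} R.~Impagliazzo, V.~Kabanets, and A.~Wigderson. New direct-product testers and 2-query PCPs. In \emph{STOC}, 2009.

\bibitem{MSS} A.~W. Marcus, D.~A. Spielman, and N.~Srivastava. Interlacing families IV: bipartite Ramanujan graphs of all sizes. \emph{SIAM J. Comput.}, 47, 2018.

\bibitem{Margulis} G.~A. Margulis. Explicit constructions of concentrators. \emph{Problemy Peredachi Informatsii}, 9, 1973.

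\bibitem{MR} D.~Moshkovitz and R.~Raz. Two-query PCP with subconstant error. \emph{J. ACM}, 57, 2010.

\bibitem{Shalom} Y.~Shalom. Bounded generation and Kazhdan's property (T). \emph{Publ. Math. IH\'ES}, 90, 1999.

\bibitem{SS} M.~Sipser and D.~A. Spielman. Expander codes. \emph{IEEE Trans. Inform. Theory}, 42, 1996.

\bibitem{Tanner} R.~M. Tanner. A recursive approach to low complexity codes. \emph{IEEE Trans. Inform. Theory}, 27, 1981.

\bibitem{VY} N.~Varma and Y.~Yoshida. Average sensitivity of graph algorithms. \emph{SIAM J. Comput.}, 52, 2023.

\bibitem{YZ} Y.~Yoshida and Z.~Zhang. Sensitivity lower bounds via locally testable codes. arXiv:2606.31657, 2026.

\end{thebibliography}

\end{document}
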